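\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Piecewise smooth bodies invisible\\ in infinitely many directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a three-dimensional body bounded by finitely many $C^\infty$ mirrors can be invisible in infinitely many directions. In fact, every infinite set of directions has an infinite subset in which some such body is invisible. In the plane, invisibility of a piecewise smooth body in infinitely many directions is known to be impossible.
\end{abstract}

\section{Introduction}

A mirror body is invisible in a direction if it returns the light rays arriving in that direction to the lines along which they came. If it restores their velocities, it has zero resistance in the sense of Newton's aerodynamic problem. Examples for one direction were found by Aleksenko and Plakhov \cite{AP}. Plakhov and Roshchina \cite{PR} built a piecewise smooth body in $\R^3$ invisible in two orthogonal directions, and proved that zero resistance in all directions is impossible. They asked what can happen between these extremes.

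The later constructions for more directions known to us use infinitely many pieces. They give invisibility in three orthogonal directions in space \cite{PR3}, and in finitely many directions in the plane when the angles between them are commensurable with $\pi$ \cite{P}. For finitely many pieces there is a strong negative result \cite{PRfin}: \emph{a compact plane body bounded by finitely many $C^1$ arcs is invisible in at most finitely many directions}. The reason is that, once there are two nonparallel directions of invisibility, the convex hull must be a polygon with a side parallel to each direction of invisibility.

We prove that this finiteness is special to the plane. In $\R^3$, finitely many faces, each smooth up to its boundary, suffice for exact invisibility in infinitely many directions. The directions can be drawn from any given infinite set; for instance, they can be coplanar. Thus ``two'' in the theorem of \cite{PR} becomes ``infinitely many'', within the same class of bodies.

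Several ingredients are borrowed. Confocal parabolic mirrors and the doubling of a mirror system are used in \cite{AP,PR}. Shielding a region and compressing the intercepted flows is the strategy of \cite{P}. It is known that mirrors can trap a parallel flow; see \cite{Pe,T}, and \cite{OM} for larger families of rays. Our trap is the confocal unstable resonator of laser optics \cite{Si}, and we estimate the passage through it in the manner of Shilnikov \cite{Sh}. The new steps are a pair of tetrahedra that removes the convex hull obstruction, and the use of traps to focus infinitely many flows exactly at one point.

Our sets of directions are countable and very sparse. We do not decide whether a body of this class can be invisible in uncountably many directions, and we do not address the question in \cite{PR} about sets of positive measure.

Here are the precise notions.

\begin{definition}
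A \emph{block} is the image of a solid convex polyhedron, or of a compact solid circular cylinder, under a $C^\infty$ diffeomorphism defined in its neighborhood in $\R^3$. A \emph{body} is a nonempty finite union of blocks, any two of which are disjoint or share only a vertex. Boundary points not lying on edges are \emph{regular}.
\end{definition}

As in \cite{PR,PRfin}, bodies need not be connected.

\begin{definition}
A body $B$ is \emph{invisible in the direction} $v\in S^2$ if the following holds for almost every line $\ell$ parallel to $v$. The billiard particle in $\R^3\setminus B$ that arrives along $\ell$ with velocity $v$ makes finitely many reflections, all at regular points, and leaves along $\ell$ with velocity $v$.
\end{definition}

Section 2 contains the theorem and an outline of its proof. In Section 3 we collect the incident light, in Section 4 we focus it, and in Section 5 we assemble the body.

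\section{Bodies invisible in infinitely many directions}

\begin{theorem}\label{main}
For every infinite set $A\subset S^2$ there is a body that is invisible, and hence has zero resistance, in infinitely many directions belonging to $A$.
\end{theorem}

If $B$ is invisible in the direction $v$, then $B\times[0,1]^{d-3}$ is invisible in the direction $(v,0)$. Together with the planar theorem quoted above, this gives the following.

\begin{corollary}
Let $d\ge2$. Bodies in $\R^d$ with finitely many smooth faces and infinitely many directions of invisibility exist if and only if $d\ge3$.
\end{corollary}

Choose distinct $v_k\in A$ converging to a vector $v$, with $v_k\ne v$. Take coordinates $x,y,z$ in which $v=(0,0,-1)$. We shall pass to a subsequence finitely many times. All assertions involving $k$ are meant for large $k$.

The idea is as follows. An outer shell intercepts the nearly vertical light from above and below, and sends it toward finitely many foci in its own shadow. Near each focus we put a trap that holds the light of the limit direction forever. The flow number $k$ escapes after a long time, very thin and at a place depending on $k$. A second trap makes the wave fronts so flat, compared with their size, that they all fit into one smooth front. One more mirror then focuses all the flows at a point. Finally, homothetic copies of the system undo the focusing and return each ray to its line.

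We use three elementary facts.

\medskip\noindent
\textbf{(F1)} Record a ray by the point $q$ where its line crosses a reference plane and by the component $u$ of its unit velocity parallel to that plane. Reflections preserve the form $du\wedge dq$ (see \cite{T}). Hence a sequence of reflections that takes the rays $(q,0)$ to $(\kappa q,0)$, for $q$ in an open set, acts on nearby rays by
\[
(q,u)\mapsto\bigl(\kappa q+O(|u|),\ u/\kappa+O(|u|^2)\bigr).
\]
Also, the form $u\cdot dq$ is closed on any family of rays obtained from a parallel flow by reflections. The rays $(q,\nabla f(q))$, with $f$ smooth and $|\nabla f|<1$, are locally the normals to a smooth surface.

\medskip\noindent
\textbf{(F2)} Call a sequence of families of rays a \emph{pencil with axis} $\gamma$ if the families converge uniformly to the ray $\gamma$ and consist of normals to one smooth surface, to which $\gamma$ is also normal. A plane mirror turns a pencil into a pencil.

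Near any point $p\in\gamma$, other than at most two focal points, the rays of the pencil are gradient lines of a smooth function $S$ with $|\nabla S|=1$. Let $m$ be a point off the line $\gamma$. The level surface of $S(p')+|p'-m|$ through $p$ is smooth near $p$, with normal $\nabla S-(m-p')/|m-p'|$. So an arbitrarily small piece of it reflects the families with large $k$ exactly to $m$.

\medskip\noindent
\textbf{(F3)} Suppose a particle arrives along $\ell$ with velocity $w$, is reflected by a system $D$, and then reaches a point $m\notin D$. Let $h$ be a homothety with center $m$ and negative ratio. Continue the path by its $h$-image, traversed backward. The resulting path goes straight through $m$, obeys the reflection law on $h(D)$, and leaves along $h(\ell)$ with velocity $w$. In each application we must check that the path is unobstructed.

\medskip
A \emph{mirror} will mean a compact smooth surface used from one side. It is made into a face of a block by adding a thin layer on the other side. Except where the blocks are specified explicitly, our rays hit the mirrors uniformly transversally and stay uniformly away from their rims, so sufficiently thin layers do not affect them.

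\section{Collecting the incident flows}

The first lemma gives a body that deflects both descending and ascending particles to the same side.

\begin{lemma}\label{deflector}
There are a body $G$ of diameter less than $2$, orthogonal maps $O_1,\dots,O_6$ and signs $\sigma_1,\dots,\sigma_6$ with the following properties.

(a) If $v'$ is close to $v$ and $\sigma=\pm1$, a particle with velocity $\sigma v'$ that hits $G$ at a regular point leaves $G$ after one or two reflections. Its final velocity is $O_i(\sigma v')$ for some $i$ with $\sigma_i=\sigma$.

(b) The vectors $w_i=O_i(\sigma_iv)$ have positive $x$-components. Their projections to the $(y,z)$-plane are nonzero and have different directions.
\end{lemma}

\begin{proof}
Let $\Delta_1=M_1M_2M_3$ and $\Delta_2=N_1N_2N_3$ be the plane triangles with
\begin{gather*}
M_1=(13,35),\quad M_2=(25,32),\quad M_3=(26,74),\\
N_1=(24,27),\quad N_2=(26,27),\quad N_3=(28,29).
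\end{gather*}
Their sides lie on the following lines $\nu\cdot p=c$, where $\nu$ is an outer normal.
\[
\begin{array}{c|cccccc}
&M_1M_3&M_1M_2&M_2M_3&N_1N_3&N_1N_2&N_2N_3\\ \hline
\nu&(-3,1)&(-1,-4)&(42,-1)&(-1,2)&(0,-1)&(1,-1)\\
c&-4&-153&1018&30&-27&-1
\end{array}
\]
For small $\theta>0$ put
\[
G=\{(x,\theta xp):\ x\ge0,\ p\in\Delta_1\cup\Delta_2\}\cap\{x+y+z\le1\}.
\]
This is a union of two tetrahedra with a common vertex. We name the lateral faces after the sides of the triangles. Such a face has outer normal $(-\theta c,\nu)$. Write a velocity as $(\omega,u)\in\R\times\R^2$. A reflection changes it by a positive multiple of the normal.

The projection $(x,y,z)\mapsto p=(y,z)/(\theta x)$ takes straight motion in $x>0$ to straight motion, in the direction $u-\theta\omega p$. The projected motion can stop only at $u/(\theta\omega)$, which is far from the triangles. Thus, as $\theta\to0$ and $v'\to v$, the projected paths obey the planar reflection law up to uniformly small errors of direction. All the incidences used below survive such errors.

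The faces $M_1M_3$, $N_1N_2$, $N_2N_3$ and the two bases lie in supporting planes of $G$. A reflection in any of them is therefore the last one.

A descending particle can first hit only a base, $M_1M_3$ or $N_1N_3$. In the last case its new velocity is close to $(0,-4,3)/5$. The half-lines from $N_1N_3$ in the direction $(-4,3)$ meet $M_1M_2$ at points with first coordinate in $[13.5,23.5]$, hence in its interior. Since $x+y+z$ decreases along this motion, the particle does hit the face $M_1M_2$ of $G$.

An ascending particle can first hit only $M_1M_2$, $M_2M_3$, $N_1N_2$ or $N_2N_3$. But a vertical line through the side $M_2M_3$ crosses the interior of $\Delta_2$ below it, and $x+y+z$ increases along an ascending motion. So the face $M_2M_3$ is shielded by the other tetrahedron.

After a reflection in $M_1M_2$, the projected direction is close to $(-84,-13)$ or $(-8,-15)$. Half-lines from $M_1M_2$ in these directions miss $\Delta_2$, so this reflection is also the last one.

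The bases lie in one plane, and reflection in it takes $v$ to $(2,2,-1)/3$. The other five cases are listed below, with the limits as $\theta\to0$ for $v'=v$.
\[
\begin{array}{c|c|c|c}
\text{particle}&\text{faces}&\text{final }u&\text{final }\omega/\theta\\ \hline
\text{descending}&M_1M_3&(-3,-4)/5&4/5\\
\text{descending}&N_1N_3,\ M_1M_2&(-84,-13)/85&-24+144/5\\
\text{ascending}&M_1M_2&(-8,-15)/17&72\\
\text{ascending}&N_1N_2&(0,-1)&54\\
\text{ascending}&N_2N_3&(1,0)&1
\end{array}
\]
All entries of the last column are positive. It remains to fix $\theta$ small.
\end{proof}

A \emph{dish} is the part of a paraboloid of revolution lying over a convex polygon, where the polygon is perpendicular to the axis and does not meet it. The \emph{direction} of a dish is the velocity of the parallel flow that falls on its concave side and is reflected to its focus.

\begin{lemma}\label{collector}
There are a body $B_0$, a bounded open vertical circular cylinder $\Omega$, and dishes $P_1,\dots,P_N$ among the faces of $B_0$, with distinct foci $F_j$, such that $B_0$, $\overline\Omega$ and $\{F_1,\dots,F_N\}$ are disjoint and the following holds.

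(a) The points $F_j$ are joined to points of $\Omega$ by pairwise disjoint segments $I_j$ missing $B_0$. Some open horizontal slab meets $\Omega$ and misses $B_0$ and all the $I_j$.

\smallskip\noindent
Moreover, let $V_j$ be sufficiently small balls about the $F_j$, and then let $v'$ be sufficiently close to $v$.

(b) Every line of direction $v'$ that meets $\Omega$ or some $V_j$ meets $B_0$.

(c) Each $P_j$ has a sign $\sigma_j$ and an orthogonal map $O_j$, independent of $v'$, such that its direction is $O_j(\sigma_jv)$. A particle with velocity $\sigma v'$ that hits $B_0$ at a regular point falls, after at most two reflections, on a dish $P_j$ with $\sigma_j=\sigma$, with velocity $O_j(\sigma v')$. It then goes to $V_j$. Up to that moment it avoids $\Omega$ and the other balls.
\end{lemma}

\begin{proof}
\emph{A unit.} Translate $G$ so that it contains the ball of radius $3\delta$ about the origin, for some $0<\delta<1$. For $v'=v$, the particles leaving $G$ move within distance $2$ of the half-lines $\R_+w_i$. Let $e_x=(1,0,0)$. For each $i$ take the dish with direction $w_i$ and focus $tw_i+se_x$ that passes through $tw_i$ and lies over a square of side $6$ centered on the line $\R w_i$.

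Fix $s$ so large that each square misses the corresponding axis and each focus has a larger $x$-coordinate than all points of its dish. This is possible because $w_i$ is not parallel to $e_x$, and the dish tends to a bounded plane piece as $s\to\infty$.

Let $H_i$ be the convex hull of the thickened dish and its focus. The set $H_i-tw_i$ does not depend on $t$. By Lemma \ref{deflector}(b) we can fix $t$ so large that each $H_i$ lies in $x>10$ and at distance more than $3$ from the other five half-lines, and the projections of the $H_i$ to the $(y,z)$-plane are disjoint.

Call $G$ with these six dishes a \emph{unit}. For $v'$ close to $v$, every particle leaving $G$ falls on the appropriate dish and passes near its focus. The half-lines from the foci in the direction $e_x$ are disjoint and miss the unit. Let the unit and its foci lie in the ball of radius $L$ about the origin.

\emph{The ring.} Let $r$ denote distance from the $z$-axis, and take $R$ much larger than $L^2$. Choose finitely many points on the circle $r=R$ such that the open discs of radius $3\delta$ about them cover the annulus $|r-R|\le2\delta$. Above each point put the origin of a unit, rotated about the vertical so that its vector $e_x$ points to the $z$-axis. Let the heights of these origins differ pairwise by more than $3L$. All dishes and foci of the units lie in $R-L\le r<R-9$.

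Put $\Omega=\{r<R-2L,\ z_-<z<z_+\}$, where all the units and their foci lie between the heights $z_-+1$ and $z_+-2$. The horizontal half-lines from the foci enter $\Omega$. Cutting them just after entry gives their segments $I_j$.

\emph{The roof and the floor.} Let $Q$ be a convex polygon containing the disc $r\le R-\delta$ and contained in the disc $r\le R$. Put
\[
Q_\pm=Q\cap\{\pm y\ge R/2\},\qquad Q_0=Q\cap\{|y|\le0.55R\},\qquad f_\pm=(0,\pm0.6R).
\]
Over $Q_\mp$ place the dish
\[
z=z_0+|p-f_\pm|^2/R-R/4,
\]
whose focus is $(f_\pm,z_0)$. Both dishes lie at heights at least $z_0+0.96R$. On a segment from either dish to its focus, at most the last $1/11$ lies over the base of the other dish. This part has height at most $z_0+4R/11$, so the segment is unobstructed.

Over $Q_0$ place a dish with direction $v$ and with focus above $(0,0.7R)$. Taking $z_0$ large, we can put this dish and its focus strictly between the heights $z_+$ and $z_0$. Each of the three foci lies under the interior of one of the two upper dishes. Vertical segments join them to points of $\Omega$ just below $z_+$, and miss the third dish.

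Thicken each of these dishes $z=\varphi(p)$ to the block
\[
\varphi(p)-\varepsilon g(p)\le z\le\varphi(p),
\]
where $g$ is the distance to the boundary of its base polygon and $\varepsilon$ is small. All the other faces of this block have outer normals pointing strictly downward. Hence a nearly vertical descending particle can hit only the dish. These three blocks form the roof. The floor is their image under the reflection interchanging the planes $z=z_\pm$.

Let $B_0$ consist of the ring, the roof and the floor. Property (a) holds with the slab $z_+-2<z<z_+-1$. Consider lines of direction $v'$, within the range of heights of $B_0$. By compactness, for $v'$ close to $v$, a line that meets $r\le R-2\delta$ meets both the roof and the floor. A line that meets $|r-R|\le2\delta$ meets a copy of $G$. This proves (b).

A descending particle that hits the roof behaves as in (c), with $O_j$ the identity. One that misses the roof arrives along a line avoiding $r\le R-2\delta$. This line avoids $\Omega$, the balls $V_j$ and the dishes of the units, and it cannot reach the floor without first meeting a copy of $G$. So the first hit, if any, is on a copy of $G$, and the particle then follows its path in that unit. Ascending particles are treated in the same way.
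\end{proof}

\section{Focusing infinitely many flows}

For $0<\lambda<1$ and $\rho>0$ write
\[
\mu=-\lambda,\qquad \cA=\{q\in\R^2:\ \rho<|q|<\rho/\lambda\}.
\]
The following trap interchanges the position of a ray and its suitably magnified slope. Rays are recorded in the plane $z=1$.

\begin{lemma}\label{trap}
For each $\lambda$ there are $\rho>0$ and two mirrors in $z<1$ with the following property. Let $K\subset\cA$ be compact and let $n$ be a large integer. For $q,b\in K$, the descending ray $(q,2\mu^nb)$ makes $2n+1$ reflections and leaves as an ascending ray $(q',u')$, where
\begin{equation}\label{exchange}
q'=b+O(n\lambda^n),\qquad u'=-2\mu^n\bigl(q+O(n\lambda^n)\bigr).
\end{equation}
The functions $q',u'$ extend holomorphically, with the same uniform estimates, to a complex neighborhood of $K\times K$ independent of $n$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the paraboloid $z=(|p|^2-1)/2$. Both $\Lambda$ and $\mu\Lambda$ have their focus at the origin. The lower mirror is the part $|p|\le2\rho/\lambda$ of $\Lambda$, and the upper mirror is the part $|p|\le\rho$ of $\mu\Lambda$. We first study alternate reflections near the axis, ignoring the rims. Put
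\[
e(\xi)=\frac{(-2\xi,\ 1-\xi\cdot\xi)}{1+\xi\cdot\xi},\qquad \xi\in\R^2.
\]
Label a reflection in $\Lambda$ by $(\xi,\zeta)$ if the incoming velocity is $-e(\zeta)$ and the outgoing one is $e(\xi)$. The normal $(-p,1)$ is parallel to $e(\xi)+e(\zeta)$. So the label determines the point $p$ analytically, with $p(\xi,0)=\xi$ and $p(0,\zeta)=\zeta$.

Let $T(\xi,\zeta)=(\xi',\zeta')$ be the label of the next reflection in $\Lambda$. The map $T$ is analytic near $0$. By (F3), a vertical descending ray over $p$ becomes a vertical descending ray over $\mu p$. Thus $T(\xi,0)=(\mu\xi,0)$. Time reversal interchanges $\xi$ and $\zeta$ and conjugates $T$ to $T^{-1}$, so $T(0,\zeta)=(0,\zeta/\mu)$.

The horizontal component of $-e(\zeta)$ is $2\zeta+O(|\zeta|^3)$, and therefore (F1) gives $\zeta'=\zeta/\mu+O(|\zeta|^2)$. Consequently each monomial in the Taylor series of $\zeta'-\zeta/\mu$ has degree at least $1$ in $\xi$ and at least $2$ in $\zeta$. By time reversal, $\xi=\xi'/\mu+O(|\xi'|^2|\zeta'|)$. Since $\xi'=O(|\xi|)$ and $\zeta'=O(|\zeta|)$, we obtain
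\begin{equation}\label{normal}
\xi'=\mu\xi+O(|\xi|^2|\zeta|),\qquad \zeta'=\zeta/\mu+O(|\xi||\zeta|^2)
\end{equation}
in a small complex domain $|\xi|,|\zeta|\le3r_0$. Choose $\rho$ with $2\rho/\lambda<r_0$.

For complex $q,b$ with $|q|,|b|<r_0$, the first label is
\[
\xi_0=q+O(\lambda^n),\qquad \zeta_0=\mu^n\bigl(b+O(\lambda^{2n})\bigr).
\]
Write $(\xi_j,\zeta_j)=T^j(\xi_0,\zeta_0)=(\mu^j\alpha_j,\mu^{n-j}\beta_j)$. As long as $|\alpha_j|,|\beta_j|\le3r_0$, we have $|\xi_j||\zeta_j|=O(\lambda^n)$. By \eqref{normal}, one step then changes $\alpha_j$ and $\beta_j$ by $O(\lambda^n)$. For large $n$, induction gives
\[
\alpha_j=q+O(n\lambda^n),\qquad \beta_j=b+O(n\lambda^n)\qquad(0\le j\le n).
\]
The ray issuing from the reflection with index $n$ has $q'=\zeta_n+O(|\xi_n|)$ and $u'=-2\xi_n+O(|\xi_n|^3)$. This is \eqref{exchange}.

Now let $q,b\in K$ and restore the rims. The incoming ray passes outside the upper mirror, since $|q|>\rho$. The reflections in $\Lambda$ occur over the points
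\[
\xi_j+\zeta_j+O(|\xi_j||\zeta_j|)=\mu^jq+\mu^{n-j}b+o(1).
\]
One of the two main terms is $O(\lambda^{n/2})$, so these reflections are inside the lower mirror. Likewise, after the reflection with index $j$ the ray meets $\mu\Lambda$ over
\[
\mu\xi_j+\zeta_j+O(|\xi_j||\zeta_j|)=\mu^{j+1}q+\mu^{n-j}b+o(1).
\]
For $j<n$ this point has modulus at most $\lambda\max_{p\in K}|p|+o(1)<\rho$. For $j=n$ it is $b+o(1)$, and the ray escapes.
\end{proof}

We need the exit points of different flows to be far apart compared with the error in \eqref{exchange}.

\begin{lemma}\label{arith}
Let $s_k\to0$ be nonzero vectors in $\R^2$. There is $\lambda\in(0,1)$ such that, for any $\rho>0$, some subsequence has the form
\[
s_k=2\mu^{n_k}b_k,\qquad b_k\to b\in\cA,\qquad |b_k-b|\ge c_0n_k^{-2},
\]
with integers $n_k\to\infty$ and a constant $c_0>0$.
\end{lemma}

\begin{proof}
We may assume that $a_k=-\log|s_k|\ge k$. Given an open arc of $\R/\mathbb Z$ and an integer $k_0$, the set of $\tau>0$ for which $\tau a_k$ lies in this arc for some $k\ge k_0$ is open and dense. By Baire's theorem there is $\tau>0$ such that $\tau a_k$ is dense modulo $1$.

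Put $\lambda=e^{-1/\tau}$ and define $n_k,b_k$ by $s_k=2\mu^{n_k}b_k$ and $\rho\le|b_k|<\rho/\lambda$. Then $n_k\ge\tau k-O(1)$, and the numbers $|b_k|$ are dense in $(\rho,\rho/\lambda)$. By the Borel--Cantelli lemma, some $\beta$ in this interval satisfies $\bigl||b_k|-\beta\bigr|\ge k^{-2}$ for all large $k$. Take a subsequence along which $b_k$ converges and $|b_k|\to\beta$.
\end{proof}

\begin{lemma}\label{pencil}
Let $P$ be a dish with focus $F$ and direction $w$, and let $w_k\to w$ be unit vectors different from $w$. Let $V$ be a small ball about $F$, and let $a$ be a unit vector. After passing to a subsequence, one can place finitely many mirrors in $V$ so that the flows falling on $P$ with velocities $w_k$ leave $V$ as a pencil whose axis has direction $a$. Each ray makes finitely many reflections.
\end{lemma}

\begin{proof}
\emph{Step 1: the layout.} Choose coordinates in which $F=0$, $w=(0,0,-1)$, and the base of $P$ lies in $x<0$. Let $Q$ be a convex polygon in $x<0$ containing this base in its interior. Extend $P$ to a dish $P'$ over a still larger polygon in $x<0$. For the computation we follow all the rays of direction $w_k$ that fall on $P'$ over $Q$.

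Let $s_k$ be the horizontal component of $w_k$. Apply Lemma \ref{arith} to $-s_k$, with $\rho$ supplied by Lemma \ref{trap}. This fixes $\lambda$, $\rho$, $b_k$ and $b$.

The first mirror is $-\eta P'$, where $\eta$ is a small even power of $\lambda$. We describe the layout magnified by $1/\eta$. In the limit $k\to\infty$, the rays arrive within the cone over $P'$, which lies in $x<0$ except for its vertex. They hit $-P'$ and descend vertically over $-Q$.

Place an enlarged copy of the trap of Lemma \ref{trap} in this flow. Choose its size and position so that, in its own coordinates, $-Q$ becomes a polygon $K\subset\cA$ with $b\notin K$. On the vertical line over $b$, just above the trap, put a small plane mirror $\Pi$ inclined at $45^\circ$, clear of the descending flow. It turns the ascending ray over $b$ into a horizontal ray $\gamma$, which we choose not parallel to $a$.

Far along $\gamma$ place a second copy of the trap, with axis parallel to $\gamma$, so that $\gamma$ enters it at a point $q_*\in\cA$. Fix $c\in\cA$ with $c\ne q_*$. Consider the ray leaving this trap at $c$ parallel to its axis. Halfway between the traps put a small plane mirror on this ray, clear of $\gamma$, that gives it the direction $a$. If the traps are far enough apart, the resulting half-line misses both traps and $\Pi$.

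Now move all these mirrors except $-P'$ far down together. They then miss the incoming cone, and the outgoing half-line misses $-P'$. This layout does not depend on $\eta$. Fix $\eta$ so that the actual layout lies in $V$.

\emph{Step 2: the first trap.} Parametrize the rays of each flow by $q\in K$, using the projection of their point on $P'$ and the affine identification of $Q$ with $K$. By (F1), they enter the first trap with position $q+O(|s_k|)$ and horizontal velocity $-s_k/\eta+O(|s_k|^2)$. The factor $1/\eta$ only shifts the integers $n_k$ by a constant. After this shift, and writing $n=n_k$, the entering rays are
\[
\bigl(q+O(\lambda^n),\ 2\mu^n(b_k+O(\lambda^n))\bigr).
\]
By Lemma \ref{trap} they leave as
\begin{equation}\label{first}
\bigl(b_k+O(n\lambda^n),\ -2\mu^n(q+o(1))\bigr).
\end{equation}
Here and below, ray coordinates are holomorphic in $q$, and the estimates are uniform on a fixed complex neighborhood of $K$. Pass to a subsequence and renumber so that
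\begin{equation}\label{sparse}
n_k\ge k^2,\qquad |b_{k+1}-b|\le|b_k-b|/4.
\end{equation}
The bound $|b_k-b|\ge c_0n_k^{-2}$ is preserved.

\emph{Step 3: steering each flow separately.} Let $p_k$ and $p_\infty$ be the points of $\Pi$ over $b_k$ and $b$. Put $r_k=|p_k-p_\infty|/3$. The discs of radius $r_k$ about the $p_k$ are disjoint, and $r_k\ge c_0n^{-2}/3$.

Put $c_k=(1+1/k)c$. Let $\Pi_k$ be the plane through $p_k$ that reflects $(0,0,1)$ into the unit vector, close to the direction of $\gamma$, whose transversal component in the coordinates of the second trap is $2\mu^{n-k}c_k$. Over $\Pi$, this plane is the graph of $l_k(p-p_k)$, where $l_k$ is a linear function of norm $O(\lambda^{n-k})$.

Take a smooth cutoff $\chi$ supported in the unit disc and equal to $1$ on the disc of radius $1/2$. Replace $\Pi$ by the graph of
\[
g(p)=\sum_{k\ge k_0}\chi\Bigl(\frac{p-p_k}{r_k}\Bigr)\,l_k(p-p_k).
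\]
The $C^m$ norm of the $k$th term is $O(\lambda^{n-k}n^{2m})$. By \eqref{sparse} these norms are summable for every $m$. So $g$ is $C^\infty$, and it is as small as we wish in $C^1$ when $k_0$ is large.

By \eqref{first}, flow $k$ meets the new mirror within $O(n\lambda^n)=o(r_k)$ of $p_k$. It is therefore reflected exactly by the plane $\Pi_k$, and holomorphic dependence on $q$ is preserved. Since reflection in a plane is linear on velocities, the flow enters the second trap as
\[
\Bigl(q_*+o(1),\ \ 2\mu^{n-k}\bigl[c_k+\mu^k(Jq+o(1))\bigr]\Bigr),
\]
where $J$ is a fixed orthogonal matrix.

\emph{Step 4: a common wave front.} Apply Lemma \ref{trap} with $n-k$ in place of $n$. Since $n\lambda^{n-k}=o(\lambda^k)$, the flow leaves the second trap as $(Y_k(q),W_k(q))$, where
\begin{equation}\label{second}
Y_k(q)=c_k+\mu^k(Jq+o(1)),\qquad W_k(q)=O(\lambda^{n-k}).
\end{equation}
By Cauchy's estimates, $\mu^{-k}(Y_k-c_k)\to J$ in $C^m(K)$ for every $m$. As $K$ is convex, $Y_k$ is an embedding for large $k$. The derivatives of order $m$ of its inverse are $O(\lambda^{-mk})$.

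By (F1), $W_k\cdot dY_k=d\varphi_k$ on $K$. Normalize $\varphi_k$ to vanish at a point of $K$. It is then $O(\lambda^{n-k})$ in every $C^m(K)$. Let $\psi$ be a smooth cutoff supported in the interior of $K$ and equal to $1$ near the parameters of the rays that fall on $P$. Define
\[
f_k=(\psi\varphi_k)\circ Y_k^{-1}
\]
on $Y_k(K)$, and extend it by zero. Then
\[
\|f_k\|_{C^m}=O\bigl(\lambda^{n_k-(m+1)k}\bigr),
\]
which is summable for every $m$ by \eqref{sparse}. Thus $f=\sum_{k\ge k_1}f_k$ is $C^\infty$.

The support of $f_k$ lies within $O(\lambda^k)$ of $c_k$, whereas consecutive points $c_k$ are at distance $|c|/(k(k+1))$. So the sets $Y_k(K)$, $k\ge k_1$, are disjoint if $k_1$ is large. Hence $W_k=\nabla f(Y_k)$ for all rays coming from $P$, with one function $f$ for all $k\ge k_1$. These rays converge uniformly to $(c,0)$. By (F1) they form a pencil, and the last plane mirror gives its axis the direction $a$.
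\end{proof}

\section{Assembling the body}

We need one more device, to be placed in the shadow of $B_0$.

\begin{lemma}\label{relay}
After passing to a subsequence of $(v_k)$, the following holds. Any ball about the origin contains a finite system of mirrors $E$ such that, for some $\varepsilon>0$ and all large $k$, a particle arriving with velocity $v_k$ along a line $\ell$ within distance $\varepsilon$ of the origin leaves along $-\ell$ with velocity $v_k$.
\end{lemma}

\begin{proof}
Take a dish with direction $v$ whose interior crosses the $z$-axis, and which lies in $z>0$ together with its focus. Let $V\subset\{z>0\}$ be a small ball about the focus. Apply Lemma \ref{pencil} with $a$ horizontal and directed away from the vertical cylinder over the dish. At a distant nonfocal point of the axis of the pencil, use (F2) to focus it at the origin. The last segments pass below the dish and $V$.

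The mirrors obtained, and the paths before they reach the origin, lie in $z>0$. Add the centrally symmetric mirrors, which lie in $z<0$, and apply (F3). Finally shrink the system, which does not change directions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Focusing at two points.} Take $B_0$ from Lemma \ref{collector}. On the axis of $\Omega$, inside $\Omega$ and the slab, choose points $m_+$ and $m_-$, with $m_+$ above $m_-$. Let $I=[m_+,m_-]$.

Apply Lemma \ref{pencil} successively to the dishes $P_j$, with $w_k=O_j(\sigma_jv_k)$ and with $a$ directed along $I_j$. Take the balls $V_j$ very small, and narrow the slab slightly. The axes of the pencils then run in disjoint neighborhoods of the $I_j$, missing $B_0$, the other balls and the slab, up to points $p_j\in\Omega$.

Choose $p_j'\in\Omega$ in the horizontal plane through $m_{\sigma_j}$. Continue the $j$th axis by the segment $p_jp_j'$ and then by the half-line from $p_j'$ through $m_{\sigma_j}$. For a generic choice of the $p_j'$:
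\begin{itemize}
\item each path turns at $p_j$ and $p_j'$, and no other part of any path passes through these points;
\item the paths meet $I$ only at interior points of their final half-lines;
\item $p_j'$ is not a focal point of the pencil reflected at $p_j$ by a plane mirror.
\end{itemize}
Put that plane mirror at $p_j$, and at $p_j'$ put the mirror of (F2) focusing at $m_{\sigma_j}$. Take all of them small. Let $D$ be the union of $B_0$ and the mirrors added so far.

Every particle with velocity $\pm v_k$ that hits $B_0$ at a regular point now reaches $m_\pm$ after finitely many reflections in $D$. The body $D$, and these paths up to their last reflections, stay at a fixed positive distance from $I$. The last segments are nearly horizontal. Their continuations beyond $m_\pm$ miss $D$, because $D$ is compact and the limiting half-lines miss it.

\emph{Returning the rays to their lines.} For small $\eta>0$ consider the homotheties
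\[
h_\pm(p)=(1+\eta)m_\pm-\eta p
\]
and the points of $I$
\[
o_1=m_++\tfrac14(m_--m_+),\qquad o_2=o_1+\tfrac{1+\eta}2(m_--m_+).
\]
Let $S_i(p)=2o_i-p$. The map $S_2S_1$ is the translation by $(1+\eta)(m_--m_+)$, so
\begin{equation}\label{identity}
S_2S_1h_+=h_-.
\end{equation}
Take $E$ from Lemma \ref{relay}, in a ball much smaller than both the length of $I$ and the distance from $I$ to $D$, to $\partial\Omega$, and to the paths before their last reflections. Then fix $\eta$ sufficiently small, and put
\[
B=D\cup h_+(D)\cup(o_1+E)\cup(o_2+E)\cup h_-(D).
\]
The five parts are disjoint and the last four lie in $\Omega$. So $B$ is a body.

The new parts do not obstruct the paths to $m_\pm$. Indeed, the only possible obstruction is of a last segment by $h_\pm(D)$, which lies within $O(\eta)$ of $m_\pm$. But $h_\pm^{-1}$ maps this segment into its continuation beyond $m_\pm$, and that continuation misses $D$.

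Let $k$ be large and let $\ell$ be a line of direction $v_k$. If $\ell$ misses $B_0$, it misses $B$ by Lemma \ref{collector}(b). The lines that meet an edge of $B_0$ form a null set. Suppose then that $\ell$ meets $B_0$ but none of its edges.

The particle arriving along $\ell$ with velocity $v_k$ reaches $m_+$. By (F3) it is then reflected in $h_+(D)$, staying within $O(\eta)$ of $m_+$, and emerges along $h_+(\ell)$ with velocity $v_k$. Along $I$, this line is at distance $O(\eta)+O(|v_k-v|)$ from the axis, uniformly in $\ell$. The same is true of $S_1h_+(\ell)$. Therefore Lemma \ref{relay} applies at $o_1$ and then at $o_2$, and nothing else is met on the way. By \eqref{identity}, the particle approaches $h_-(D)$ along $h_-(\ell)$ with velocity $v_k$.

Now consider the particle arriving along $\ell$ from the other end, with velocity $-v_k$. It reaches $m_-$, and by (F3) it emerges from $h_-(D)$ along $h_-(\ell)$ with velocity $-v_k$. The first particle retraces this path backward. Hence it leaves $B$ along $\ell$ with velocity $v_k$, after finitely many regular reflections.

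Thus $B$ is invisible in the direction $v_k$ for all large $k$ in the final subsequence.
\end{proof}

\begin{remark}
The body is not invisible in the limit direction $v$. Every vertical particle that hits it at a regular point enters one of the first traps and stays there forever. In particular, the set of directions of invisibility of a piecewise smooth body need not be closed.
\end{remark}

\end{document}
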